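\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,url}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator\Ell{W}

\begin{document}

\title[Short proofs for LC modules and metabelian groups]{Short proofs of the structure theorem for locally compact modules and of the Bieri--Strebel criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier showed that a locally compact module over a compactly generated abelian group is compact-by-sheer-by-discrete, and that a sheer module splits into polycontractable, amorphic and distal Euclidean summands. We derive both results from Pontryagin duality and the choice of a compact open subgroup minimizing an index.

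We also give a direct proof of his characterization of compactly presentable metabelian groups. It uses no structure theory of modules, and it proves the discrete theorem of Bieri and Strebel instead of assuming it.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $A$ is a compactly generated locally compact abelian (LCA) group, and a {\bf module} is an LCA group $M$ with a continuous action of $A$ by automorphisms. Direct sums are topological unless stated otherwise. Our purpose is to give short proofs, in full generality, of the main results of Cornulier's paper \cite{C23}: the structure theorem for modules, which comes in two parts, and the criterion for compact presentability of metabelian groups. The terminology is his.

\begin{defn}
Write $\Ell(M)$ for the union of the compact submodules of $M$. Call a compact module {\bf parafinite} if it has no proper open submodule, and a discrete module {\bf purely discrete} if its only finite submodule is $\{0\}$. Let $\Ell^\flat(M)$ be the sum of the compact parafinite submodules of $M$, and let $\Omega^\sharp(M)$ be the intersection of the open submodules $N$ for which $M/N$ is purely discrete. When $\Ell^\flat(M)=\{0\}$ and $\Omega^\sharp(M)=M$, we call $M$ {\bf sheer}.
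\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{C23}}]\label{filt}
For every module $M$, the submodule $\Ell^\flat(M)$ is compact parafinite and contained in $\Omega^\sharp(M)$, the submodule $\Omega^\sharp(M)$ is open with purely discrete quotient, and $\Omega^\sharp(M)/\Ell^\flat(M)$ is sheer.
\end{thm}

The proof is in \S\ref{s-filt}. It remains to describe the middle layer.

\begin{defn}
An element $\alpha\in A$ {\bf contracts} $M$ if $\alpha^nx\to 0$ as $n\to+\infty$, uniformly on compact subsets. If such an element exists, $M$ is {\bf contractable}; a finite direct sum of contractable modules is {\bf polycontractable}. A sheer module with a compact open submodule is {\bf amorphic}. A module is {\bf Euclidean} if it is isomorphic to some $\R^n$ as a topological group, and {\bf distal Euclidean} if moreover all complex eigenvalues of all elements of $A$ have modulus $1$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.6]{C23}}]\label{dec}
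A sheer module can be written in exactly one way as a direct sum $P\oplus E\oplus V$ of a polycontractable, an amorphic and a distal Euclidean submodule.
\end{thm}

The proof is in \S\ref{s-dec}. In \cite{C23}, these two theorems rest on three substantial results about non-abelian groups: the closedness of the union of the compact normal subgroups \cite{C15}, which depends on a theorem of Trofimov; the existence of tidy subgroups \cite{W94}; and a theorem of Baumgartner and Willis on contraction groups \cite{BW}. We use none of them. We choose a compact open subgroup $U$ that is as close to invariant as possible, and compare it with two competitors. Comparison with $U+L$, for a compact submodule $L$, gives Theorem \ref{filt}. Comparison with $U\cap\alpha U\cap\dots\cap\alpha^nU$ produces the contracted summands. One half of the splitting is then a geometric series, and the other half is its Pontryagin dual.

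Both comparisons have precedents. The first (Lemma \ref{minimal}) is a module version of the fact that compact normal subgroups act freely, modulo the kernel, on a Cayley--Abels graph of minimal degree; see \cite[\S2]{ALM}, and also \cite{RW}. The second (Lemma \ref{middle}) is an abelian case of Willis's theorem that minimizing subgroups are tidy \cite{W94,W01}, and its first step is his argument. From \cite{C23} we keep the reduction to one automorphism and the idea of inverting $\alpha^k-1$.

We turn to groups. Let $G$ be a compactly generated locally compact group, and $M$ a closed abelian normal subgroup with $Q=G/M$ abelian. For a continuous homomorphism $\chi:Q\to\R$, put $Q_\chi=\chi^{-1}([0,\infty))$. Let $\Gamma\subseteq\Hom(Q,\R)$ consist of $0$ and of those $\chi$ for which $M$ is not compactly generated as a $Q_\chi$-module. Recall that $G$ is {\bf compactly presentable} if it has a presentation, as an abstract group, with a compact generating set and relators of bounded length.

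\begin{thm}[{\cite[Theorem 1.13]{C23}}]\label{cp}
The group $G$ is compactly presentable if and only if $\Gamma\cap-\Gamma=\{0\}$.
\end{thm}

For discrete groups this is due to Bieri and Strebel \cite{BS}. The proof in \cite{C23} combines their theorem with the two theorems above, a finer analysis of contractable modules, and the polyhedrality theorem of Bieri and Groves \cite{BG}. The proof in \S\ref{s-met} is independent of all of these.

For necessity we run the van Kampen argument of \cite{BS}. For sufficiency we induct on the radius of a Euclidean ball, as in \cite{BS}, and use a substitution of letters familiar from the $\Sigma^1$-criterion \cite{BNS,St}. There are two differences. First, we move two thin loops into a smaller ball by one conjugation. This replaces the commutator collection that \cite{BS} needs for non-split extensions (see \cite{Ja} for a recent account). Second, we handle the topology of $M$ by applying Hilbert's basis theorem to a graded module. The latter argument also yields the following results of \cite{C23}.

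\begin{cor}\label{maxc}
If $M$ is a compactly generated module, then so is every closed submodule, and $\Ell(M)$ is compact. Every compactly generated metabelian locally compact group has a largest compact normal subgroup.
\end{cor}

The finer results of \cite{C23}, such as the monotypic decomposition, are not needed here and we do not revisit them.

\section{Basic facts}

\subsection{Duality and LCA groups}\label{s-lca}

This subsection recalls standard material \cite{HR}. The dual group $\hat M$ is a module under $(a\xi)(x)=\xi(ax)$. The annihilator map $N\mapsto N^\bot$ is an order-reversing bijection between the closed submodules of $M$ and of $\hat M$. It exchanges compact and open submodules, and the dual of $N'/N$ is $N^\bot/N'^\bot$. Hence duality exchanges compact parafinite and purely discrete modules, $\Ell^\flat(M)^\bot=\Omega^\sharp(\hat M)$, and duals of sheer (resp.\ amorphic) modules are sheer (resp.\ amorphic). Since compact sets of characters are equicontinuous, an element contracting $M$ also contracts $\hat M$. Note also that a direct summand of a sheer module is sheer, being both a submodule and a quotient.

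An LCA group is {\bf periodic} if it is totally disconnected and each compact subset lies in a compact open subgroup. This property passes to closed subgroups, quotients and duals. In a periodic module, an element with bounded (that is, relatively compact) orbit belongs to $\Ell(M)$.

Every LCA group $M$ is isomorphic to $\R^n\times M'$, where $M'$ has a compact open subgroup. The union $M_c$ of the compact subgroups of $M$ is then an open subgroup of $M'$. Its identity component $M_c^\circ$ is compact, and $M_c/M_c^\circ$ is periodic. The subgroup $M^\circ+M_c=\R^n\times M_c$ is open, with torsion-free quotient. If $M$ is a module, $M_c^\circ$ is parafinite and $M/(M^\circ+M_c)$ is purely discrete. Therefore
\begin{equation}\label{split}
\text{if $M$ is sheer, then $M=M^\circ\oplus M_c$, with $M^\circ$ Euclidean and $M_c$ periodic.}
\end{equation}

Finally, a compactly generated LCA group is isomorphic to $\R^a\times\Z^b\times K$ with $K$ compact. So it has a cocompact lattice $\Lambda\simeq\Z^d$, and homomorphisms $\Lambda\to\R$ extend uniquely to continuous ones on the whole group. Its closed subgroups are compactly generated \cite{Mo}.

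\subsection{Minimizing an index}

Let $\Sigma$ be a compact set containing $1$ and generating the group $A$. If $U$ is a compact open subgroup of a periodic module, the subgroup $U_\Sigma$ generated by $\Sigma U$ is again compact and open. So $[U_\Sigma:U]$ is a positive integer.

\begin{lem}\label{minimal}
Let $M$ be periodic, and choose $U$ with $[U_\Sigma:U]$ minimal. Then $\Ell(M)\cap U$ is the compact submodule $K=\bigcap_{a\in A}aU$.
\end{lem}
\begin{proof}
Let $L$ be a compact submodule. We have $(U+L)_\Sigma=U_\Sigma+L$, and
\[[U_\Sigma+L:U+L]=[U_\Sigma:U_\Sigma\cap(U+L)].\]
Minimality forces $U_\Sigma\cap(U+L)=U$, so $U_\Sigma\cap L\subseteq U$. Hence $s(U\cap L)\subseteq U\cap L$ for $s\in\Sigma$. Both sides have the same finite index in $L$, so they are equal. Thus $U\cap L$ is a submodule, and so lies in $K$. This gives $\Ell(M)\cap U\subseteq K$, and the other inclusion is clear.
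\end{proof}

\begin{prop}[{cf.\ \cite[Theorem 1.2]{C23}}]\label{closed}
For any module $M$, some compact submodule $K$ is open in $\Ell(M)$. In particular, $\Ell(M)$ is closed, and each of its compact subsets lies in a compact submodule.
\end{prop}
\begin{proof}
As $\Ell(M)$ is the inverse image in $M_c$ of $\Ell(M_c/M_c^\circ)$, Lemma \ref{minimal} provides $K$. So $\Ell(M)$ is locally compact, hence closed. A compact subset is covered by finitely many cosets $x_j+K$, and each $x_j$ lies in a compact submodule; add these submodules to $K$.
\end{proof}

\subsection{The filtration}\label{s-filt}

\begin{proof}[Proof of Theorem \ref{filt}]
Take $K$ as in Proposition \ref{closed}. If $L$ is a compact parafinite submodule, then $L\cap K$ is open in $L$, so $L\subseteq K$. Hence the closure of $\Ell^\flat(M)$ is compact. An open submodule of this closure contains every such $L$, so is not proper. The closure is therefore parafinite, and equals $\Ell^\flat(M)$. By duality, $\Omega^\sharp(M)=\Ell^\flat(\hat M)^\bot$ is open with purely discrete quotient. Like any open submodule, it contains $\Ell^\flat(M)$.

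An extension of compact parafinite modules is compact parafinite. So $M/\Ell^\flat(M)$ has no nonzero compact parafinite submodule, and neither has $N=\Omega^\sharp(M)/\Ell^\flat(M)$. The same applies to $\hat N=\Omega^\sharp(\hat M)/\Ell^\flat(\hat M)$. Thus $N$ is sheer.
\end{proof}

For $\alpha\in A$, we can let $\Z$ act on $M$ through the powers of $\alpha$. We write $\Ell_\alpha$ and $\Ell_\alpha^\flat$ for the corresponding radicals.

\begin{cor}\label{restrict}
A sheer $A$-module is sheer for the action of $\Z$ through any $\alpha\in A$.
\end{cor}
\begin{proof}
By Theorem \ref{filt}, $\Ell^\flat_\alpha(M)$ is compact and parafinite over $\Z$. It is $A$-invariant because $A$ commutes with $\alpha$. So it is a compact parafinite $A$-submodule, hence zero. The same holds in $\hat M$.
\end{proof}

\section{A single automorphism}

In this section $A=\langle\alpha\rangle$ is infinite cyclic. Call a module $H$ {\bf hyperbolic} if $H=H^+\oplus H^-$, where $\alpha^{\pm1}$ contracts $H^\pm$. The dual of a hyperbolic module is hyperbolic. If the forward orbit of $x\in H^-$ lies in a compact set $C\subseteq H^-$, then $x\in\bigcap_{n\ge0}\alpha^{-n}C\subseteq\{0\}$. Hence $H^+$ (resp.\ $H^-$) is the set of points of $H$ with bounded forward (resp.\ backward) orbit, and $\Ell(H)=\{0\}$.

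If $H$ is also totally disconnected, then {\em $\alpha^k-1$ is surjective on $H$ for all $k\ge1$}. Indeed, a series whose terms tend to $0$ converges in such a group, and a preimage of $x$ is given by $-\sum_{n\ge0}\alpha^{kn}x$ if $x\in H^+$, and by $\sum_{n\ge1}\alpha^{-kn}x$ if $x\in H^-$.

\subsection{A hyperbolic subquotient}

\begin{lem}\label{middle}
Every periodic module $M$ has a compact submodule $K$ and an open submodule $O\supseteq K$ such that $O/K$ is hyperbolic.
\end{lem}
\begin{proof}
Take $U$ and $K$ as in Lemma \ref{minimal}, with $\Sigma=\{1,\alpha\}$; so $U$ minimizes $[U+\alpha U:U]$. Put
\[U^\pm=\{x:\ \alpha^{\pm n}x\in U\text{ for all }n\ge0\},\qquad\text{so that }U^+\cap U^-=K.\]

We first show that $U=U^++U^-$. Let $V_n=\bigcap_{j=0}^n\alpha^jU$. Since $V_n\cap\alpha V_n=U\cap\alpha V_n$, we have
\[[V_n+\alpha V_n:V_n]=[U+\alpha V_n:U]\le[U+\alpha U:U].\]
By minimality this is an equality, so $\alpha U\subseteq U+\alpha V_n$. The $V_n$ decrease to $U^-$, and compactness gives $\alpha U\subseteq U+\alpha U^-$. Now suppose $\alpha^jx\in U$ for $0\le j\le n$. Choose $z\in U^-$ with $\alpha(\alpha^nx-z)\in U$. Then $\alpha^{-n}z\in U^-$, and $\alpha^j(x-\alpha^{-n}z)\in U$ for $0\le j\le n+1$. By induction, $U=U^-+\bigcap_{j=0}^n\alpha^{-j}U$ for all $n$. Compactness again gives $U=U^-+U^+$.

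The monotone unions $C^\pm=\bigcup_{n\in\Z}\alpha^nU^\pm$ are submodules, and $O=C^++C^-$ is open since it contains $U$. An element of $C^+\cap C^-$ has a bounded orbit that meets $U$, so it lies in $K$ by Lemma \ref{minimal}. Hence $O/K=C^+/K\oplus C^-/K$ algebraically. The projections are continuous on the compact open subgroup $U/K=U^+/K\oplus U^-/K$, so the sum is topological, and $U^\pm/K$ is open in $C^\pm/K$. Finally, each compact subset of $C^\pm/K$ lies in some $\alpha^{\mp m}U^\pm/K$, and the compact groups $\alpha^{\pm n}U^\pm$ decrease to $K$. So $\alpha^{\pm1}$ contracts $C^\pm/K$.
\end{proof}

\subsection{Splitting it off}

\begin{prop}\label{single}
Let $M$ be periodic and sheer. Then $H=\Ell(\hat M)^\bot$ is hyperbolic, and $M=H\oplus\Ell(M)$.
\end{prop}
\begin{proof}
Write $W=\Ell(M)$. We claim that for any compact submodule $K$ and open submodule $O\supseteq K$ with $O/K$ hyperbolic,
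\begin{equation}\label{half}
W\cap O=K\qquad\text{and}\qquad W+O=M.
\end{equation}
The first equality holds because $O/K$ has no nonzero bounded orbit. Suppose the second fails. Since $M$ is sheer, the discrete module $M/(W+O)$ has a nonzero finite submodule. So there are $x\notin W+O$ and $k\ge1$ with $(\alpha^k-1)x\in W+O$. As $\alpha^k-1$ is surjective on $O/K$, we can modify $x$ by an element of $O$ so that $(\alpha^k-1)x$ lies in $W$, hence in a compact submodule $L$. The orbit of $x$ is then contained in the compact set $\bigcup_{0\le j<k}(\alpha^jx+L)$. Thus $x\in W$, a contradiction.

Now take $K\subseteq O$ from Lemma \ref{middle}. The module $\hat M$ is periodic and sheer, and $K^\bot/O^\bot$ is hyperbolic, so \eqref{half} also applies to $O^\bot\subseteq K^\bot$. Take annihilators, noting that $\Ell(\hat M)$ and $H+K$ are closed. We get
\[H+K=O\qquad\text{and}\qquad H\cap K=\{0\}.\]
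As $K$ is compact, the continuous bijection $H\to O/K$ is closed, so it is an isomorphism. Together with \eqref{half}, this gives $M=H\oplus W$ algebraically. The projection onto $H$ is continuous, since on the open subgroup $O$ it is the map $O\to O/K\simeq H$.
\end{proof}

\section{Decomposing sheer modules}\label{s-dec}

Fix a basis $\alpha_1,\dots,\alpha_d$ of a cocompact lattice $\Lambda$ in $A$.

\begin{lem}\label{invariant}
Let $E$ be a periodic module with $\Ell_{\alpha_i}(E)=E$ for all $i$. Then $E$ is the union of its compact open submodules.
\end{lem}
\begin{proof}
Start with any compact open subgroup $U_0$, and put $U_i=\sum_{n\in\Z}\alpha_i^nU_{i-1}$. By Proposition \ref{closed} for $\alpha_i$, each $U_i$ is compact and open. By commutativity, $U_d$ is $\Lambda$-invariant. Hence $AU_d$ is compact, and it generates a compact open submodule containing $U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
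{\em Existence.} By \eqref{split}, we can treat $M^\circ$ and $M_c$ separately.

Decompose $M^\circ\otimes\C$ into common generalized eigenspaces of $A$, and group them according to the modulus $\rho:A\to\R_{>0}$ of the eigenvalue. This gives a finite decomposition $M^\circ=\bigoplus_\rho V_\rho$. The summand $V_1$ is distal. If $\rho\ne1$, any $a$ with $\rho(a)<1$ contracts $V_\rho$.

Put $E_0=M_c$. Given the periodic sheer $A$-module $E_{i-1}$, Corollary \ref{restrict} and Proposition \ref{single} yield
\[E_{i-1}=H_i^+\oplus H_i^-\oplus E_i,\qquad E_i=\Ell_{\alpha_i}(E_{i-1}),\]
where $\alpha_i^{\pm1}$ contracts $H_i^\pm$. The three summands are defined canonically in terms of $\alpha_i$, so they are $A$-submodules, and $E_i$ is again periodic and sheer. The last term $E_d$ satisfies the hypothesis of Lemma \ref{invariant}, so it is amorphic. We take $E=E_d$, $V=V_1$, and for $P$ the sum of the remaining summands.

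{\em Uniqueness.} Consider any decomposition $M=P\oplus E\oplus V$ as in the statement. Since $E$ has a compact open submodule, it is periodic by \eqref{split}, and $\Ell_{\alpha_i}(E)$ is open. The hyperbolic complement of $\Ell_{\alpha_i}(E)$ given by Proposition \ref{single} is thus discrete, hence zero. By Lemma \ref{invariant}, $E$ is the union of its compact open submodules. The same holds for $\hat E$, so the compact open submodules of $E$ intersect in $\{0\}$.

Consequently, if $a\in A$ and $a^nx\to0$, then the component of $x$ in $E$ vanishes. So does its component in $V$, by linear algebra. Hence $P$ is the subgroup generated by all such $x$. Next, $E=\Ell(M)$, because $P$ and $V$ have no nonzero compact submodule. Finally, $M^\circ=P^\circ\oplus V$ with $P^\circ$ polycontractable, so $V=V_1$.
\end{proof}

\section{Compact presentability of metabelian groups}\label{s-met}

Let $G,M,Q,\Gamma$ be as in Theorem \ref{cp}. We use two general facts \cite[\S\S4.C and 8.A]{CH}. First, a compactly presentable group has a presentation with relators of bounded length on {\em any} compact generating set. Second, a locally compact group is compactly generated (resp.\ compactly presentable) if and only if a given closed cocompact subgroup is. In particular, compactly generated LCA groups are compactly presentable.

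\subsection{Loops and half-spaces}\label{s-loops}

Let $\Lambda\simeq\Z^d$ be a cocompact lattice in $Q$. For $\chi\ne0$, choose a compact set $D$ with $Q=\Lambda+D$ and, after a translation, $\chi\le0$ on $D$. Then $Q_\chi\subseteq\Lambda_\chi+D$, so $M$ is compactly generated over $Q_\chi$ if and only if it is so over $\Lambda_\chi$. Replacing $G$ by the inverse image of $\Lambda$, we may thus assume that $Q=\Z^d$. If $d=0$, then $G$ is abelian and $\Gamma=\{0\}$, and the theorem holds; so let $d\ge1$.

Let $\pi:G\to\Z^d$ be the projection, and write $\chi(g)$ for $\chi(\pi(g))$. Lift the standard basis to $t_1,\dots,t_d$. Choose a compact neighborhood $S$ of $1$ in $M$, containing all $[t_i,t_j]$, such that $T=S\cup\{t_1,\dots,t_d\}$ generates $G$. Then $S$ generates $M$ as a normal subgroup.

A {\bf letter} is an element of $T$ or the formal inverse of one. The {\bf track} of a word $w=y_1\cdots y_k$ is the set
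\[\tau(w)=\{\pi(y_1\cdots y_j):\ 0\le j\le k\}\subseteq\Z^d.\]
We call $w$ a {\bf loop} if $\pi(w)=0$, and a {\bf loop in $X$} if moreover $\tau(w)\subseteq X$. For $0\in X\subseteq\Z^d$, let $M(X)$ be the subgroup of $M$ represented by loops in $X$. A compact set $C\subseteq M$ is covered by finitely many translates of $S$. Hence:
\begin{itemize}
\item[($*$)] there is a finite set of loops $\mu$ such that every element of $C$ is represented by one of the words $\mu s$, with $s\in S$. If $M=M(X)$, these can be taken to be loops in $X$.
\end{itemize}

\begin{lem}\label{halfspace}
For $\chi\ne0$, we have $\chi\notin\Gamma$ if and only if $M=M(Q_\chi)$.
\end{lem}
\begin{proof}
Each $q\in Q_\chi$ is the image of a word with track in $Q_\chi$: put the letters with $\chi\ge0$ first. So $M(Q_\chi)$ is a $Q_\chi$-submodule. Suppose that a compact set $C$ generates $M$ over $Q_\chi$, and take a letter $t$ with $\chi(t)>0$. By ($*$), $t^kCt^{-k}\subseteq M(Q_\chi)$ for large $k$. Hence $M(Q_\chi)$ contains $t^kMt^{-k}=M$.

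For the converse, invert and renumber the $t_i$ so that $\chi(t_1)\ge\dots\ge\chi(t_d)\ge0$. Given a loop in $Q_\chi$, sort its letters into the order $t_1,\dots,t_d$, $S^{\pm1}$, $t_d^{-1},\dots,t_1^{-1}$ by exchanging adjacent letters that are out of order. An exchange $ayzb\mapsto azyb$ has $\chi(z)\ge\chi(y)$, so the track stays in $Q_\chi$. It changes the value by the factor $a[y,z]a^{-1}$, where $\pi(a)\in Q_\chi$. The sorted word is $gsg^{-1}$, with $\pi(g)\in Q_\chi$ and $s$ a word in $S$. So the compact set consisting of $S$ and the commutators of two letters generates $M(Q_\chi)$ over $Q_\chi$.
\end{proof}

\begin{rem}
In \cite[\S6.3]{C23}, $\Gamma$ is also defined using compactly generated submonoids of $Q_\chi$. This makes no difference. Suppose that a compact neighborhood $C$ generates $M$ over $Q_\chi$, and let $\chi(q)<0$. There is a finite set $F\subseteq Q_\chi$ such that $q\cdot C\subseteq\langle F\cdot C\rangle$ and $F\cup\{q\}$ generates $\Z^d$ as a monoid. The subgroup generated by $C$ over the monoid spanned by $F$ is then stable under $q$, so it equals $M$.
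\end{rem}

\subsection{Necessity}

Suppose that $G$ has a presentation on $T$ with relators of length at most $\ell$, where $\ell\ge1$, and let $\chi\ne0$. Let $Y$ be the covering of the presentation complex with fundamental group $M$; its vertex set is $\Z^d$. Put $c=\ell\max_i|\chi(t_i)|$, and
\[X_\pm=\{x\in\Z^d:\ \pm\chi(x)\ge-c\},\qquad X_0=X_+\cap X_-.\]
Every cell of $Y$ has all its vertices in $X_+$ or all in $X_-$. The full subcomplexes on $X_+$, $X_-$ and $X_0$ are connected. Indeed, write a point $x$ of one of these sets as a sum of unit steps. As long as steps with $\chi\ge0$ and steps with $\chi\le0$ both remain, take one whose sign is opposite to that of the current value of $\chi$. This value stays in $[-c,c]$, and afterwards moves monotonically to $\chi(x)$.

By van Kampen's theorem, $M$ is the pushout of the fundamental groups of the three subcomplexes, hence also of their images in $M$. That is,
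\[M=M(X_+)*_{M(X_0)}M(X_-).\]
An amalgam with two proper inclusions is not abelian, so $M=M(X_+)$ or $M=M(X_-)$. Replacing $\chi$ by $-\chi$ if needed, assume the former. Conjugating by a high power of a letter $t$ with $\chi(t)>0$ gives $M=M(Q_\chi)$. By Lemma \ref{halfspace}, $\chi\notin\Gamma$. Hence $\Gamma\cap-\Gamma=\{0\}$.\qed

\subsection{Making the kernel abelian}

Assume now that $\Gamma\cap-\Gamma=\{0\}$. Let $G_\ell$ be the abstract group generated by $T$, subject to all relations of length at most $\ell$ that hold in $G$. Let $M_\ell$ be the kernel of $G_\ell\to\Z^d$; it consists of the elements represented by loops.

Give $\R^d$ its Euclidean norm, and put $r=\sqrt d+1$. For an integer $n\ge0$ and a unit vector $u$, define a ball and a thin part of it:
\[B_n=\{x\in\Z^d:\ \|x\|^2\le n\},\qquad B_n(u)=\{x\in B_n:\ \mathrm{dist}(x,\R_{\ge0}u)\le r\}.\]
For each $x\in\Z^d$, fix a word $\gamma_x$ in the $t_i^{\pm1}$ with $\pi(\gamma_x)=x$, whose track lies in the box with opposite corners $0,x$ and within distance $\sqrt d$ of the segment $[0,x]$. To get one, move along the segment and round the coordinates toward zero, changing them one at a time. The word $\gamma_0$ is empty.

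\begin{lem}\label{shrink}
There is an integer $m\ge1$ with the following property. Let $\ell,n\ge m$, let $u,u'$ be unit vectors, and let $w,w'$ be loops in $B_n(u)$ and $B_n(u')$ respectively. Then the pair $(w,w')$ is simultaneously conjugate in $G_\ell$ to a pair of loops in $B_{n-1}$.
\end{lem}
\begin{proof}
By compactness, it suffices to find an $m$ that works for all $(u,u')$ near a given pair $(u_0,u_0')$. We use the following observation, for a fixed $v\in\Z^d$:
\begin{equation}\label{push}
\text{if $\langle u_0,v\rangle<0$, then $B_n(u)+v\subseteq B_{n-1}$ for all $u$ near $u_0$ and all large $n$.}
\end{equation}
Indeed, $\langle u,v\rangle\le-\delta<0$ for $u$ near $u_0$. Write $x\in B_n(u)$ as $\lambda u+z$, with $\lambda\ge0$ and $\|z\|\le r$. Then
\[\|x+v\|^2-\|x\|^2\le-2\lambda\delta+2r\|v\|+\|v\|^2.\]
If $\lambda$ exceeds a constant $\lambda_0$, the left side is a negative integer. Otherwise $\|x+v\|\le\lambda_0+r+\|v\|$. This proves \eqref{push}, with a threshold for $n$ independent of $u$.

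First case: $u_0'\ne-u_0$. The open cone defined by $\langle u_0,v\rangle<0$ and $\langle u'_0,v\rangle<0$ contains $-u_0-u_0'$, so it contains a point $v\in\Z^d$. The track of $\gamma_vw\gamma_v^{-1}$ is $\tau(\gamma_v)\cup(\tau(w)+v)$, and likewise for $w'$. We conclude by \eqref{push}.

Second case: $u_0'=-u_0$. Exchanging the two loops if needed, we may assume that $\chi=\langle u_0',\cdot\rangle$ is not in $\Gamma$. So $M=M(Q_\chi)$ by Lemma \ref{halfspace}. Choose a letter $t$ with $\chi(t)>0$, and put $v=\pi(t)$. We conjugate both loops by $t^{-1}$. The track of $t^{-1}w't$ is $\{0\}\cup(\tau(w')-v)$, and $\langle u_0',-v\rangle<0$, so \eqref{push} applies to it.

The other loop has been moved the wrong way, so we rewrite it. As $y$ ranges over the letters, $t^{-2}yt^2y^{-1}$ ranges over a compact subset of $M$. By ($*$), these elements are represented by loops $\mu_y$ of bounded length in a fixed finite set $F\subseteq Q_\chi$. For large $\ell$, all the relations $t^{-2}yt^2=\mu_yy$ hold in $G_\ell$. If $w=y_1\cdots y_k$, then in $G_\ell$
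\[t^{-1}wt=t\,(t^{-2}wt^2)\,t^{-1}=t\,(\mu_{y_1}y_1)\cdots(\mu_{y_k}y_k)\,t^{-1}.\]
The last word is a loop in $\{0\}\cup(\tau(w)+v+F)$. For each of the finitely many $f\in F$ we have $\langle u_0,v+f\rangle=-\chi(v+f)<0$, so \eqref{push} applies again.
\end{proof}

\begin{prop}\label{abelian}
For all large $\ell$, the group $M_\ell$ is abelian.
\end{prop}
\begin{proof}
Call {\bf lasso} a loop $\gamma_xy\gamma_{x'}^{-1}$, where $y$ is a letter and $x'=x+\pi(y)$. Inserting the words $\gamma_x^{-1}\gamma_x$ between consecutive letters, we see that every loop in $B_n$ is a product of lassos in $B_n$. The track of a lasso stays within distance $r$ of $[0,x]$, so each lasso in $B_n$ is a loop in some $B_n(u)$.

Take $m$ from Lemma \ref{shrink}. Lassos in $B_m$ have bounded length and commute in $G$, so they commute in $G_\ell$ for all large $\ell\ge m$. Fix such an $\ell$; any two loops in $B_m$ then commute in $G_\ell$. Let $n>m$, and suppose that any two loops in $B_{n-1}$ commute. By Lemma \ref{shrink}, any two lassos in $B_n$ commute, and hence so do any two loops in $B_n$. The result follows by induction.
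\end{proof}

\subsection{Noetherianity and sufficiency}

\begin{lem}\label{hilbert}
Let $L$ be a module over $R=\Z[x_1,\dots,x_k]$, generated by an additive subgroup $L_0$. Suppose that the abelian group $(L_0+\sum_ix_iL_0)/L_0$ is finitely generated. Then every submodule $N$ of $L$ is the sum of $N\cap L_0$ and a finitely generated submodule.
\end{lem}
\begin{proof}
Put $L_{n+1}=L_n+\sum_ix_iL_n$, so that $L=\bigcup_nL_n$. The graded $R$-module $\bigoplus_{n\ge1}L_n/L_{n-1}$, in which we omit degree zero, is generated by $L_1/L_0$. It is therefore noetherian, by Hilbert's basis theorem. Its graded submodule $\bigoplus_{n\ge1}((N\cap L_n)+L_{n-1})/L_{n-1}$ is thus generated by the leading terms of finitely many $z_j\in N$. For $n\ge1$, any element of $N\cap L_n$ can be brought into $N\cap L_{n-1}$ by subtracting an $R$-linear combination of the $z_j$. Induction on $n$ gives $N=(N\cap L_0)+\sum_jRz_j$.
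\end{proof}

We apply this to modules over $\Z^d$, with $k=2d$ and the variables acting as the basis elements and their inverses.

\begin{proof}[End of the proof of Theorem \ref{cp}]
For large $\ell$, Proposition \ref{abelian} makes $M_\ell$ a module over $\Z^d$. Let $L_0$ be the subgroup of $G_\ell$ generated by $S$. If $\ell$ is large enough, the following also hold.
\begin{enumerate}
\item $L_0$ generates the module $M_\ell$. Indeed, the relations expressing $[t_i,t_j]\in S$ hold in $G_\ell$, so $M_\ell$ is the normal closure of $S$.
\item The conjugates $t_i^{\pm1}L_0t_i^{\mp1}$ lie in a subgroup of $M_\ell$ generated by $L_0$ and a finite set. Indeed, ($*$) applied to the compact sets $t_i^{\pm1}St_i^{\mp1}$ gives relations of bounded length.
\item $L_0$ maps injectively to $G$. Indeed, the open subgroup of $M$ generated by $S$ is a compactly generated LCA group, so it has a presentation on $S$ with relators of bounded length.
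\end{enumerate}
The kernel $N$ of $G_\ell\to G$ is a submodule of $M_\ell$, and it meets $L_0$ trivially by (3). By (1), (2) and Lemma \ref{hilbert}, it is finitely generated. So $G$ is obtained from $G_\ell$ by adding finitely many relators, and is compactly presentable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maxc}]
A compactly generated $A$-module $M$ is generated, over a cocompact lattice $\Z^d\subseteq A$, by a compact neighborhood of $0$. Let $L_0$ be the open subgroup generated by this neighborhood. The group $(L_0+\sum_ix_iL_0)/L_0$ is discrete and compactly generated, so Lemma \ref{hilbert} applies. If $N$ is a closed submodule, then $N\cap L_0$ is a compactly generated group (\S\ref{s-lca}), so $N$ is a compactly generated module. In particular, the closed submodule $\Ell(M)$ is generated by a compact subset, and is compact by Proposition \ref{closed}.

Now let $G$ be compactly generated and metabelian, and let $M$ be a closed abelian normal subgroup with $G/M$ abelian. The module $M$ is generated by the compact set $S$ of \S\ref{s-loops}, so $\Ell(M)$ is compact. Dividing by it, we may assume that $M$ contains no nontrivial compact normal subgroup of $G$. Every compact normal subgroup $L$ then satisfies $[G,L]\subseteq L\cap M=\{1\}$. So $L$ lies in the center $Z$, and hence in the closed abelian normal subgroup $M'=\overline{MZ}$. By the same argument applied to $M'$, the group $\Ell(M')$ is compact, and it contains every such $L$.
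\end{proof}

\end{document}
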